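\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\TT{\mathbb T}
\DeclareMathOperator{\dist}{dist}

\title{A bilateral weighted shift or its adjoint is cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every bilateral weighted shift on $\ell^p(\ZZ)$, $1<p<\infty$, is cyclic or has a supercyclic adjoint. This answers Herrero's question whether the shift or its adjoint must be cyclic. The proof gives a criterion for cyclicity that requires no regularity of the weight. For instance, if $\omega_n\omega_{-n}$ grows at most polynomially, then the shift on $\ell^p(\omega)$ is cyclic if and only if its adjoint has no eigenvalues. For $1\le p\le2$ we also characterize the convex-cyclic bilateral shifts, and we show that the square root condition in a theorem of Abakumov, Atzmon and Grivaux is sharp.
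\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces in this paper are complex. A vector $x$ is \emph{cyclic}, \emph{convex-cyclic} or \emph{supercyclic} for a bounded operator $T$ if, respectively, the linear span, the convex hull or the set of scalar multiples of its orbit $\{T^nx:n\ge0\}$ is dense. An operator with such a vector is given the same name.

A \emph{bilateral weighted shift} on $\ell^p(\ZZ)$, $1\le p<\infty$, is an operator of the form $Te_n=w_ne_{n+1}$, where $(w_n)$ is a bounded sequence of non-zero scalars. We use the standard model for these operators \cite{Shields}. A \emph{weight} is a positive sequence $\omega=(\omega_n)_{n\in\ZZ}$ with $\sup_n\omega_{n+1}/\omega_n<\infty$, and $\ell^p(\omega)$ is the space of formal series $f=\sum_{n\in\ZZ}f_nz^n$ such that
$$
\|f\|^p=\sum_{n\in\ZZ}|f_n|^p\omega_n^p<\infty .
$$
If $\omega_{n+1}=|w_n|\omega_n$, then $T$ is isometrically similar to the operator $S=S_\omega$ of multiplication by $z$ on $\ell^p(\omega)$. The dual space consists of the sequences $\lambda$ with $(\lambda_n/\omega_n)\in\ell^q(\ZZ)$, where $1/p+1/q=1$, acting by $f\mapsto\sum\lambda_nf_n$. The eigenvalues of $S^*$ are the numbers $\mu\neq0$ with $(\mu^n/\omega_n)\in\ell^q(\ZZ)$. For $j,n\in\ZZ$ we put
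$$
\Omega_j(n)=\omega_{n+j}\,\omega_{-n},
$$
and we note the symmetry $\Omega_j(-n-j)=\Omega_j(n)$.

Salas \cite{Salas} described the supercyclic bilateral shifts in terms of these products. No such description is known for the cyclic ones, although the problem has been studied since the early 1970s; see \cite{Herrero}, \cite{Shields} and \cite[Problem 4.1]{Shkarin}. Herrero \cite{Herrero} showed that $S$ is not cyclic if $S^*$ has an eigenvalue, so non-cyclic bilateral shifts exist (see also \cite{Beauzamy}). He raised the following question.

\begin{question}[Herrero, see \cite{AAG}]\label{Q1}
If $T$ is a bilateral weighted shift on $\ell^2(\ZZ)$, must at least one of $T$ and $T^*$ be cyclic?
\end{question}

Abakumov, Atzmon and Grivaux \cite{AAG} obtained a positive answer for invertible shifts that satisfy the non-quasianalyticity condition $\sum_{n\in\ZZ}\log\|T^n\|/(1+n^2)<\infty$. They also proved that eigenvalues of $S^*$ are the only obstruction to cyclicity when
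\begin{equation}\label{eq:AAG}
\omega_n=O(n^k)\ \text{ for some }k,\qquad \log^+\omega_{-n}=o(\sqrt n)\qquad(n\to+\infty).
\end{equation}
In a different direction, Shkarin \cite[Theorem 1.3]{Shkarin} showed that $S$ is cyclic if
\begin{equation}\label{eq:Sh}
\inf\{\omega_{-m}\,\omega_{k(m-i)}^{1/k}:k\ge1,\ m\ge i\}=0\qquad\text{for every }i\ge1 .
\end{equation}
These results do not apply to a weight as simple as $\omega_n=\exp(-n/\log(2+|n|))$, for which $S$ on $\ell^2(\omega)$ is similar to its own adjoint. This suggests asking:

\begin{question}\label{Q2}
Apart from eigenvalues of $S^*$, what can prevent $S$ from being cyclic?
\end{question}

Rezaei \cite{Rezaei} proved that a unilateral weighted backward shift is convex-cyclic exactly when it has a dense orbit. He also stated a sufficient condition for bilateral shifts, but Berm\'udez, Bonilla and Feldman \cite[Section 2]{BBF} pointed out that its proof is incorrect.

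\begin{question}\label{Q3}
Which bilateral weighted shifts are convex-cyclic?
\end{question}

The last question concerns the borderline case of \eqref{eq:AAG}.

\begin{question}\label{Q4}\cite[Problem 4.2]{Shkarin}
Let $\omega_n=1$ for $n\ge-1$ and $\omega_{-n}=\prod_{k=2}^n(1-k^{-1/2})^{-1}$ for $n\ge2$. For which $p$ is $S$ cyclic on $\ell^p(\omega)$?
\end{question}

Our main result is a positive answer to Question \ref{Q1} for all weights and all $1<p<\infty$. Sections 2, 3 and 4 prepare it, and deal with the weights that satisfy
\begin{equation}\label{eq:growth}
\log\Omega_j(n)\le Cn^\beta\quad(n\ge1)\qquad\text{for some }j\in\ZZ,\ \beta\in(0,1),\ C>0 .
\end{equation}
This restricts only the product of the two halves of the weight. Each half may be very irregular, and $S$ need not be invertible.

In Section 2 we turn non-cyclicity into the existence of a family of linear functionals. In Section 3 we apply these functionals to binomials and trinomials and find that the weight has a regular majorant. In Section 4 we answer Question \ref{Q2} under \eqref{eq:growth}: if $S$ is not cyclic, then the dual space contains a non-zero sequence $(\rho^nG(n))$ with $G$ entire of exponential type zero. In Section 5 we deduce that $S$ is cyclic or $S^*$ is supercyclic (Theorem \ref{T:Herrero}), and we characterize cyclicity when some $\Omega_j$ has polynomial growth. Sections 6 and 7 answer Questions \ref{Q3} and \ref{Q4} for $p\le2$. We do not obtain a description of all cyclic bilateral shifts, and Section 8 lists what remains open.

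\section{A Hahn-Banach Condition for Non-Cyclic Shifts}

For $a\in\ell^p(\omega)$, let $[a]$ be the closed linear span of $\{z^na:n\ge0\}$. The Laurent polynomials are dense in $\ell^p(\omega)$. If $f$ is a Laurent polynomial and $k$ is so large that $Q=z^kf$ is a polynomial, then
\begin{equation}\label{eq:Laurent}
\|z^nf\|\le\|Q(S)\|\,\omega_{n-k}\qquad(n\in\ZZ).
\end{equation}

\begin{proposition}\label{P:open}
Suppose that $S$ is not cyclic and $\sigma_p(S^*)=\emptyset$. Then there are a non-empty open set $U\subset\ell^p(\omega)$ and $\delta>0$ such that $\dist(a,[za])\ge\delta$ for all $a\in U$.
\end{proposition}

\begin{proof}
Otherwise all the open sets $\{a:\dist(a,[za])<1/k\}$ are dense, and by Baire's theorem so is $D=\{a:a\in[za]\}$. If $a\in D$, then $z^ia\in[z^{i+1}a]$ for all $i\ge0$, and hence $[a]=[z^ka]$ for all $k\ge0$.

Let $V,W$ be non-empty open sets, and choose $f=z^{-i}Q\in W$, where $Q$ is a non-zero polynomial. Since $\sigma_p(S^*)=\emptyset$, the operator $Q(S)$ has dense range, so $Qg\in V$ for some Laurent polynomial $g$. Write $z^ig=z^{-k}P$ with $k\ge0$ and $P$ a polynomial. Then $Pz^{-k}f\in V$. Take $a\in D$ so close to $z^{-k}f$ that $z^ka\in W$ and $Pa\in V$. Then $[z^ka]=[a]$ meets $V$.

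Thus the open set $\{b:[b]\cap V\ne\emptyset\}$ is dense. Letting $V$ run through a countable base, we obtain a cyclic vector, a contradiction.
\end{proof}

For a Laurent polynomial $f$ we write $|f|_\omega=\sum|f_n|\omega_n$.

\begin{definition}
A weight $\omega$ satisfies \emph{condition} (HB) if there is $\theta>0$ with the following property. For every Laurent polynomial $a$ with $|a-1|_\omega\le2\theta$ there is a linear functional $\Lambda$ on the Laurent polynomials such that
$$
\Lambda(a)=1,\qquad\Lambda(z^na)=0\quad(n\ge1),\qquad|\Lambda(z^n)|\le\frac{\omega_n}{4\theta}\quad(n\in\ZZ).
$$
\end{definition}

If one value of $\theta$ works, then so does every smaller one.

\begin{corollary}\label{C:HB}
If $S$ is not cyclic and $\sigma_p(S^*)=\emptyset$, then for all large $k$ the weight $\omega'_n=\omega_{n-k}$ satisfies {\rm(HB)}.
\end{corollary}

\begin{proof}
Take $U$ and $\delta$ from Proposition \ref{P:open} and a Laurent polynomial $f\in U$. For large $k$, \eqref{eq:Laurent} gives a constant $C$ with $\|fb\|\le C|b|_{\omega'}$ for all Laurent polynomials $b$. Choose $\theta\le\delta/(4C)$ so small that $|a-1|_{\omega'}\le2\theta$ implies $fa\in U$. For such an $a$, the Hahn-Banach theorem gives a functional $\Phi$ of norm at most $1/\delta$ that vanishes on $[zfa]$ and has $\Phi(fa)=1$. Put $\Lambda(b)=\Phi(fb)$.
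\end{proof}

\section{Condition (HB) gives a regular majorant}

In this section $\omega$ is a non-increasing weight that satisfies (HB), and also \eqref{eq:growth} with some $j\ge0$. We take $\theta\le\min(1,\omega_0)$ and define, for $n\ge1$,
$$
u(n)=-\log\omega_n,\qquad v(n)=\log(\omega_{-n}/\theta),\qquad\tau_n=v(n)/n .
$$
Thus $u$ is non-decreasing, $v\ge0$, and
\begin{equation}\label{eq:vu}
v(n)\le u(n+j)+Cn^\beta\qquad(n\ge1).
\end{equation}
Here and below, $C$ denotes constants that depend only on $\omega,\theta,j,\beta$.

For a given $m\ge1$ it is convenient to use the variable $\zeta=e^{\tau_m}z$, for which
\begin{equation}\label{eq:zeta}
|\zeta^{-m}|_\omega=\theta,\qquad|\zeta^r|_\omega=e^{r\tau_m-u(r)}\quad(r\ge1).
\end{equation}

The first lemma is a dual form of the geometric series argument by which Shkarin proved that \eqref{eq:Sh} implies cyclicity.

\begin{lemma}\label{L:multiples}
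For all $k,m\ge1$ we have $u(km)\le kv(m)+C$.
\end{lemma}

\begin{proof}
Apply (HB) to $a=1-\zeta^{-m}$ and put $c_r=\Lambda(\zeta^r)$. Then $c_0-c_{-m}=1$, $|c_{-m}|\le1/4$, and $c_r=c_{r-m}$ for $r\ge1$. Hence
$3/4\le|c_0|=|c_{km}|\le e^{kv(m)-u(km)}/(4\theta)$.
\end{proof}

This lemma allows $u$ to oscillate between consecutive multiples of $m$. The key step is that a trinomial rules out such oscillation.

\begin{lemma}\label{L:trinomial}
There is $\eta_0>0$ with the following property. Let $m,l,s$ be positive integers with $2m+l\le s\le3m-l$. Then $|\zeta^r|_\omega>\eta_0/m^2$ for some integer $r\in[l,m-l]\cup[s,s+2l]$.
\end{lemma}

\begin{proof}
Note that $2l\le m$. Let $\eta_0\le\theta$, and suppose that $|\zeta^r|_\omega\le\eta:=\eta_0/m^2$ on both intervals. Then (HB) applies to
$$
a=1-\zeta^l-\zeta^{-m}.
$$
The numbers $c_r=\Lambda(\zeta^r)$ satisfy $|c_{-m}|\le1/4$, $c_0-c_l-c_{-m}=1$, and
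\begin{equation}\label{eq:rec}
c_r-c_{r+l}=c_{r-m}\qquad(r\ge1).
\end{equation}
Moreover $c_r=O(\eta)$ on $[l,m-l]\cup[s,s+2l]$. The implied constants here and below depend only on $\theta$.

By \eqref{eq:rec}, $c_r-c_{r+l}=O(\eta)$ for $m+l\le r\le2m-l$. So two values of $c$ at points of $[m+l,2m]$ that are congruent modulo $l$ differ by $O(m\eta)$. On the other hand, \eqref{eq:rec} with $s\le r\le s+l$ shows that $c=O(\eta)$ on $[s-m,s-m+l]$. This interval lies in $[m+l,2m]$ and contains all residues modulo $l$. Therefore
$$
c_r=O(m\eta)\qquad(m+l\le r\le2m).
$$
Now \eqref{eq:rec} gives $c_r-c_{r+l}=O(m\eta)$ for $2m+l\le r\le3m$. Moving from $2m+l$ into $[s,s+l]$ in steps of length $l$, we get $c_{2m+l}=O(m^2\eta)$. Two more applications of \eqref{eq:rec} give
$$
c_m=c_{2m}-c_{2m+l}=O(m^2\eta),\qquad c_0=c_m-c_{m+l}=O(m^2\eta).
$$
Hence $1=|c_0-c_l-c_{-m}|\le1/4+O(\eta_0)$, which is false if $\eta_0$ is small.
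\end{proof}

\begin{proposition}\label{P:regular}
Let $\gamma=(1-\beta)/5$. There are $\tau\ge0$ and a non-increasing function $\varphi:[0,\infty)\to[0,\infty)$, tending to $0$ at infinity, such that for all $n\ge1$
\begin{equation}\label{eq:regular}
\begin{aligned}
\log\omega_n+\tau n&\le-n\varphi(n)+Cn^{1-\gamma},\\
\log\omega_{-n}-\tau n&\le n\varphi(n/8)+Cn^{1-\gamma}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi(x)=\min\{\tau_m:1\le m\le x\}$ for $x\ge1$, and $\psi(x)=\tau_1$ for $0\le x<1$. We claim that, for large $n$,
\begin{equation}\label{eq:claim}
u(n)\le n\psi(n/8)+Cn^{1-\gamma}.
\end{equation}
Put $\kappa=n^{-\gamma}$, and choose an integer $m\in[1,n/8]$ that minimizes $\tau_m+\kappa m/n$. Then $0\le\tau_m\le\psi(n/8)+\kappa\le\tau_1+1$. So it is enough to prove that
\begin{equation}\label{eq:claim2}
u(n)\le n\tau_m+C\kappa n .
\end{equation}
If $m\le\kappa n$, then Lemma \ref{L:multiples} with $k=\lceil n/m\rceil$ gives $u(n)\le u(km)\le(n+m)\tau_m+C$, and \eqref{eq:claim2} follows.

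Suppose that $m>\kappa n$, and let $l=\lceil\kappa m\rceil$. Then $n^\beta\le\kappa^2n\le l\le2\kappa m$. Let $l\le r\le m-l$ and $r'=r-j$. For large $n$ we have $l/2\le r'\le m-l$, and the choice of $m$ gives
$$
v(r')-r'\tau_m\ge\frac{\kappa r'(m-r')}{n}\ge\frac{\kappa lm}{4n}\ge\frac{\kappa^4n}{4}=\frac{n^{\beta+\gamma}}4 .
$$
By \eqref{eq:vu} and \eqref{eq:zeta} it follows that, for large $n$,
\begin{equation}\label{eq:small}
|\zeta^r|_\omega\le\exp(-n^\beta)\le\eta_0/m^2\qquad(l\le r\le m-l).
\end{equation}

Now let $k=\lfloor n/(2m)\rfloor$. Since $k\ge4$, we have $2m\le n/k\le5m/2$. Put
$$
m'=\lceil n/k\rceil+l,\qquad s=m'+j .
$$
For large $n$ we have $2m+l\le s\le3m-l$. By Lemma \ref{L:trinomial} and \eqref{eq:small}, some $r\in[s,s+2l]$ satisfies $|\zeta^r|_\omega>\exp(-n^\beta)$. Hence $u(s)\le u(r)\le(s+2l)\tau_m+n^\beta$, and \eqref{eq:vu} gives
$$
v(m')\le u(s)+Cn^\beta\le(n/k)\tau_m+Cl .
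$$
Since $km'\ge n$ and $kl\le\kappa n$, Lemma \ref{L:multiples} yields
$$
u(n)\le u(km')\le kv(m')+C\le n\tau_m+C\kappa n .
$$
This proves \eqref{eq:claim2}, and so \eqref{eq:claim}.

The function $\psi$ is bounded, non-negative and non-increasing, and $\beta\le1-\gamma$. So for large $n$, \eqref{eq:vu} and \eqref{eq:claim} give
\begin{align*}
\log\omega_{-n}&\le v(n)\le u(n+j)+Cn^\beta\le n\psi(n/8)+Cn^{1-\gamma},\\
\log\omega_n&\le-v(n-j)+Cn^\beta\le-n\psi(n)+Cn^{1-\gamma}.
\end{align*}
Take $\tau=\lim_{x\to\infty}\psi(x)$ and $\varphi=\psi-\tau$, and enlarge $C$ to cover small $n$.
\end{proof}

\section{Cyclicity and entire functions of exponential type}

An entire function $G$ has \emph{exponential type zero} if $G(t)=O(e^{\sigma|t|})$ for every $\sigma>0$. We use the following classical facts; see \cite{Boas} for the first three.

\begin{enumerate}[(a)]
\item (Carlson) An entire function that is $O(e^{\sigma|t|})$ with $\sigma<\pi$ and vanishes at the positive integers is zero.
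\item (P\'olya) An entire function of exponential type zero that is bounded on $\ZZ$ is constant.
\item (Bernstein) If $E$ has exponential type at most $A$ and $|E|\le M$ on $\RR$, then $|E^{(k)}|\le MA^k$ on $\RR$.
\item If $H$ and $F\not\equiv0$ are entire and $O(e^{\sigma|t|})$, and $G=H/F$ is entire, then $G(t)=O(e^{12\sigma|t|})$.
\end{enumerate}
Fact (d) follows from standard inequalities for the Nevanlinna characteristic \cite[Chapter 1]{Hayman}:
$$
\max_{|t|=r}\log|G(t)|\le3T(2r,G)\le3T(2r,H)+3T(2r,F)+O(1).
$$

The use of entire functions with prescribed bounds on the real axis to study weighted translations is due to Domar \cite{Domar} and Atzmon \cite{Atzmon}. The next lemma is of that kind. Its proof is a variant of the classical construction by products of functions $\sin(ct)/(ct)$.

\begin{lemma}\label{L:multiplier}
Let $\varphi:[0,\infty)\to[0,\infty)$ be non-increasing with limit $0$, and let $0<\alpha<1$ and $\sigma>0$. There are an entire function $F$ with $F(0)=1$ and a constant $C$ such that, for all $x\ge0$ and $t\in\CC$,
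\begin{align*}
\log|F(x+t)|&\le x\varphi(x)-x^\alpha+\sigma|t|+C,\\
\log|F(-x+t)|&\le-x\varphi(x/8)-x^\alpha+\sigma|t|+C .
\end{align*}
\end{lemma}

\begin{proof}
Let $A=2e^{16}$ and
$$
E_0(t)=\frac{\sin At}{At},\qquad E_1(t)=(1+t)E_0(t).
$$
For real $y$, let $b_0(y)=-1$ if $|y|\ge1$, let $b_1(y)=y$ if $-16\le y\le1$, and let both functions be $0$ elsewhere. For $|y|\le1$ we have $|E_0(y)|\le1$ and $|E_1(y)|\le1+y\le e^y$. For $|y|\ge1$ both $|E_0(y)|$ and $|E_1(y)|$ are at most $e^{-16}$. Thus $|E_i|\le\min(2,e^{b_i})$ on $\RR$. By (c), Taylor's formula and Bernoulli's inequality,
\begin{equation}\label{eq:E}
|E_i(y+t)|\le e^{b_i(y)}\bigl(1+A(e^{A|t|}-1)\bigr)\le e^{b_i(y)+A^2|t|}\qquad(y\in\RR,\ t\in\CC).
\end{equation}

For $k\ge0$ put
$$
\varepsilon_k=\varphi(2^k)-\varphi(2^{k+1}),\qquad N_k=\lfloor2^k\varepsilon_k\rfloor,\qquad M_k=\lceil2^{\alpha(k+1)}\rceil .
$$
The series $\sum(N_k+M_k)2^{-k}$ converges. Choose $k_0$ so that its sum over $k\ge k_0$ is at most $\sigma/A^2$, and define
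$$
F(t)=\prod_{k\ge k_0}E_0(2^{-k}t)^{M_k}E_1(2^{-k}t)^{N_k}.
$$
On compact sets $E_i(2^{-k}t)=1+O(2^{-k})$, so $F$ is entire and $F(0)=1$. By \eqref{eq:E},
$$
\log|F(y+t)|\le\sum_{k\ge k_0}M_kb_0(2^{-k}y)+\sum_{k\ge k_0}N_kb_1(2^{-k}y)+\sigma|t| .
$$
Both sums are bounded above when $y$ stays bounded, so we may assume that $x=|y|>\max(16,2^{k_0})$. The term with $2^k\le x<2^{k+1}$ shows that the first sum is at most $-x^\alpha$. Since $\sum_{k\ge0}|b_1(2^{-k}y)|\le32$, the second sum differs by a bounded amount from
$$
B(y)=\sum_{k\ge0}2^k\varepsilon_kb_1(2^{-k}y).
$$
Finally,
$$
B(x)=x\sum_{2^k\ge x}\varepsilon_k\le x\varphi(x),\qquad
B(-x)=-x\sum_{2^k\ge x/16}\varepsilon_k\le-x\varphi(x/8),
$$
because the sums telescope and $[x/16,x/8]$ contains a power of $2$.
\end{proof}

We can now answer Question \ref{Q2} under the assumption \eqref{eq:growth}. In the next theorem, a constant $G$ corresponds to an eigenvector of $S^*$.

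\begin{theorem}\label{T:criterion}
Let $1\le p<\infty$ and let $\omega$ be a weight satisfying \eqref{eq:growth}. If $S$ is not cyclic on $\ell^p(\omega)$, then there are $\rho>0$ and an entire function $G\not\equiv0$ of exponential type zero such that
$$
\bigl(\rho^nG(n)/\omega_n\bigr)_{n\in\ZZ}\in\ell^q(\ZZ).
$$
\end{theorem}

\begin{proof}
If $S^*$ has an eigenvalue $\mu$, take $\rho=|\mu|$ and $G=1$. So assume that $\sigma_p(S^*)=\emptyset$. Replacing $\omega_n$ by $r^n\omega_n$, with $r>0$, replaces $S$ by an operator similar to $rS$. This affects neither the hypotheses nor the conclusion, so we may assume that $\omega$ is non-increasing.

For large $k$ the weight $\omega'_n=\omega_{n-k}$ satisfies (HB), by Corollary \ref{C:HB}. Since $\omega'_{n+j+2k}\omega'_{-n}=\Omega_j(n+k)$, it also satisfies \eqref{eq:growth} with $j+2k\ge0$ in place of $j$. Proposition \ref{P:regular} gives \eqref{eq:regular} for $\omega'$, and hence for $\omega\le\omega'$. We now replace $\omega_n$ by $e^{\tau n}\omega_n$, so that \eqref{eq:regular} holds with $\tau=0$. Monotonicity of $\omega$ will not be used again.

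For $\sigma>0$, let $\mathcal E_\sigma$ be the linear space of entire functions $F$ for which there is a constant $C_F$ with
$$
\sum_{n\in\ZZ}|F(n+t)|\,\omega_n\le C_Fe^{\sigma|t|}\qquad(t\in\CC).
$$
By \eqref{eq:regular} and Lemma \ref{L:multiplier} with $\alpha>1-\gamma$, we have $\mathcal E_\sigma\neq\{0\}$ for every $\sigma>0$. The functions in $\mathcal E_\sigma$ are $O(e^{\sigma|t|})$, and $\mathcal E_\sigma$ is invariant under complex translations. For real $s$, multiplication by $e^{ist}$ maps $\mathcal E_\sigma$ into $\mathcal E_{\sigma+|s|}$.

Let $F\in\mathcal E_\sigma$ with $\sigma<\pi$, and put $a_F=\sum F(n)z^n\in\ell^p(\omega)$. We claim that $a_F\in[za_F]$. Let $\lambda$ be an element of the dual space that annihilates $[za_F]$. Since $\lambda_n=O(\omega_n)$, the series $\Phi(t)=\sum\lambda_nF(n-t)$ converges, with partial sums uniformly $O(e^{\sigma|t|})$. So $\Phi$ is entire and $O(e^{\sigma|t|})$. Also $\Phi(k)=\lambda(z^ka_F)=0$ for $k\ge1$. By (a), $\lambda(a_F)=\Phi(0)=0$, which proves the claim.

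By Proposition \ref{P:open}, the linear space $\{a_F:F\in\bigcup_{\sigma<\pi}\mathcal E_\sigma\}$ is therefore not dense. Fix a non-zero $\lambda$ in the dual space that annihilates it. For $F\in\mathcal E_\sigma$ with $\sigma\le1$, consider the continuous $2\pi$-periodic function
$$
h_F(s)=\sum_{n\in\ZZ}(-1)^n\lambda_nF(n)e^{ins}.
$$
Applying $\lambda$ to the vector associated with $e^{i(s-\pi)t}F(t)$, we see that $h_F(s)=0$ for $\sigma<s<2\pi-\sigma$. Hence the entire function
$$
H_F(t)=\frac1{2\pi}\int_{-\pi}^{\pi}h_F(s)e^{-ist}\,ds
$$
is $O(e^{\sigma|t|})$, and $H_F(n)=(-1)^n\lambda_nF(n)$ for $n\in\ZZ$.

If $F_1,F_2\in\mathcal E_1$, then $H_{F_1}F_2-H_{F_2}F_1$ is $O(e^{2|t|})$ and vanishes on $\ZZ$, so it is zero by (a). Thus the meromorphic function $G=H_F/F$ does not depend on the non-zero $F\in\mathcal E_1$. By translating $F$ we can make it non-zero at any given point. So $G$ is entire and $G(n)=(-1)^n\lambda_n$ for all $n$. In particular $G\not\equiv0$ and $(G(n)/\omega_n)\in\ell^q(\ZZ)$. Since $F$ may be taken in $\mathcal E_\sigma$ with $\sigma$ arbitrarily small, (d) shows that $G$ has exponential type zero.
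\end{proof}

\section{Non-cyclic shifts have supercyclic adjoints}

When one of the products $\Omega_j$ grows at most polynomially, Theorem \ref{T:criterion} becomes a characterization.

\begin{theorem}\label{T:polynomial}
Let $1\le p<\infty$, and suppose that $\Omega_j(n)=O(n^k)$ as $n\to+\infty$, for some $j\in\ZZ$ and some integer $k\ge0$. Then $S$ is cyclic on $\ell^p(\omega)$ if and only if $\sigma_p(S^*)=\emptyset$, that is, if and only if $(\rho^n/\omega_n)\notin\ell^q(\ZZ)$ for every $\rho>0$.
\end{theorem}

\begin{proof}
The necessity is Herrero's observation, and we recall the argument. If $\mu\in\sigma_p(S^*)$, then $f\mapsto\sum f_n\mu^ne^{ins}$ maps $\ell^p(\omega)$ continuously onto a dense subspace of $C(\TT)$. A cyclic vector would give $g\in C(\TT)$ whose multiples by analytic polynomials are dense. Such a $g$ has no zeros, so the analytic polynomials would be dense in $C(\TT)$, which is false.

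Conversely, suppose that $S$ is not cyclic, and take $\rho$ and $G$ from Theorem \ref{T:criterion}. The function $K(t)=G(t+j)G(-t)$ is non-zero and has exponential type zero. By the symmetry of $\Omega_j$,
$$
|K(n)|\le C\,\Omega_j(n)\le C'(1+|n|)^k\qquad(n\in\ZZ).
$$
If $K$ had $k+1$ zeros, we could divide them out and get a non-zero entire function of exponential type zero that tends to $0$ along $\ZZ$. This contradicts (b). So $G$ has finitely many zeros, and by Hadamard's factorization theorem it is a polynomial. Then $|G(n)|$ is bounded away from $0$ for large $|n|$, and $(\rho^n/\omega_n)\in\ell^q(\ZZ)$.
\end{proof}

We recall Salas' theorem in our notation; see also \cite[Theorem S]{Shkarin}.

\begin{theorem}\label{T:Salas}\cite{Salas}
Let $1\le p<\infty$. Then $S$ is supercyclic on $\ell^p(\omega)$ if and only if $\inf_{n\in\ZZ}\Omega_j(n)=0$ for every $j\in\ZZ$.
\end{theorem}

The following result answers Question \ref{Q1}.

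\begin{theorem}\label{T:Herrero}
Let $T$ be any bilateral weighted shift on $\ell^p(\ZZ)$, $1<p<\infty$. Then $T$ is cyclic or $T^*$ is supercyclic. In particular, at least one of $T$ and $T^*$ is cyclic.
\end{theorem}

\begin{proof}
We may take $T=S_\omega$. The reflection $n\mapsto-n$ identifies $S^*$ with the shift on $\ell^q(\omega^*)$, where $\omega^*_n=1/\omega_{-n}$. Suppose that $S^*$ is not supercyclic. Since $\omega^*_{n+j}\omega^*_{-n}=1/\Omega_{-j}(-n)$, Theorem \ref{T:Salas} shows that $\Omega_j$ is bounded for some $j$.

If $\mu$ were an eigenvalue of $S^*$, then, as $q<\infty$,
$$
\frac{\mu^j}{\Omega_j(n)}=\frac{\mu^{n+j}}{\omega_{n+j}}\cdot\frac{\mu^{-n}}{\omega_{-n}}\longrightarrow0\qquad(n\to\infty),
$$
which is impossible. So $S$ is cyclic by Theorem \ref{T:polynomial}.
\end{proof}

The case $p=1$ has to be excluded, since the unweighted shift on $\ell^1(\ZZ)$ is not cyclic and its adjoint acts on a non-separable space.

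\begin{example}
Let $\omega_n=(1+|n|)^d\exp(-n/\log(2+|n|))$ with $d\ge0$. The sequence $(\rho^n/\omega_n)$ is unbounded for every $\rho>0$, so $S$ is cyclic on every $\ell^p(\omega)$ by Theorem \ref{T:polynomial}. It is not supercyclic, and both \eqref{eq:AAG} and \eqref{eq:Sh} fail.
\end{example}

\section{Convex-cyclic shifts versus supercyclic shifts}

By the Hahn-Banach characterization in \cite[Corollary 2.2]{BBF}, a vector $a$ is convex-cyclic for $S$ if and only if $\sup_n\operatorname{Re}\Lambda(S^na)=\infty$ for every non-zero continuous functional $\Lambda$. We use this to answer Question \ref{Q3} for $p\le2$. The symmetric pairing in the proof is close to the one used in \cite{Shkarin} to show that $S\oplus S$ is not cyclic. Convex-cyclic shifts are also the subject of \cite{WZ}. We have not been able to consult that paper, and it may overlap with the next theorem.

\begin{theorem}\label{T:convex}
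For $1\le p\le2$ the following are equivalent:
\begin{enumerate}
\item $S$ is convex-cyclic on $\ell^p(\omega)$.
\item $\inf_{n\ge0}\omega_{-n}=0$, and $\inf_{n\in\ZZ}\Omega_j(n)=0$ for every $j\in\ZZ$.
\item $S$ has a residual set of convex-cyclic vectors.
\end{enumerate}
The implications $(2)\Rightarrow(3)\Rightarrow(1)$ hold for all $1\le p<\infty$.
\end{theorem}

\begin{proof}
The implication $(3)\Rightarrow(1)$ is trivial.

$(1)\Rightarrow(2)$. Let $a$ be convex-cyclic. If $\inf_{n\ge0}\omega_{-n}>0$, then $(a_{-n})_{n\ge0}$ is bounded. So the functional $f\mapsto f_0$ is bounded on the orbit of $a$, a contradiction. If $\inf_n\Omega_j(n)>0$, then
$$
\Lambda(f)=i\sum_{n\in\ZZ}f_n\overline{a_{j-n}}
$$
is a non-zero functional. It is continuous by the Cauchy-Schwarz inequality, since $p\le2$. The sum $\sum_{r+s=j-k}a_r\overline{a_s}$ is real, so $\operatorname{Re}\Lambda(z^ka)=0$ for all $k\ge0$. This is again a contradiction.

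$(2)\Rightarrow(3)$. Let $f,g$ be non-zero Laurent polynomials. By \eqref{eq:Laurent}, $\|z^nf\|\,\|z^{-n}g\|\le C\Omega_{-2k}(n+k)$ for some $k$, so this product tends to $0$ along a sequence of integers $n\to+\infty$. Put $t_n=(\|z^{-n}g\|/\|z^nf\|)^{1/2}$. Along that sequence,
\begin{equation}\label{eq:tn}
t_nz^nf\to0,\qquad t_n^{-1}z^{-n}g\to0 .
\end{equation}
The vectors $f+t_n^{-1}z^{-n}g$ tend to $f$, and their images under $t_nS^n$ tend to $g$. By Baire's theorem, the set $R_1$ of vectors $a$ for which $\{tz^na:t>0,\ n\ge0\}$ is dense is residual.

Next let $0<\varepsilon<1/6$. We claim that there are a monomial $M=tz^m$, with $0<t<\varepsilon$ and $m\ge1$, and an integer $k\ge1$ such that
$$
\|M^{-1}f\|<\varepsilon,\qquad\|M^kf\|<\varepsilon .
$$
If $\|z^nf\|\to\infty$ as $n\to+\infty$, this follows from \eqref{eq:tn} with $g=f$ and $k=1$, because then $t_n\to0$. Otherwise $\|z^{n_i}f\|$ is bounded for some sequence $n_i\to+\infty$. Take $t=\varepsilon/2$. By \eqref{eq:Laurent} and the first condition in (2), there is $m\ge1$ with $\|z^{-m}f\|<t\varepsilon$. For $k_i=\lceil n_i/m\rceil$ the norms $\|z^{mk_i}f\|$ are bounded, so $M^{k_i}f\to0$. This proves the claim.

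Put $a=f-M^{-1}f$ and $s=3(t+\dots+t^k)<6\varepsilon$. The polynomial
$$
P=1-s+3(M+\dots+M^k)
$$
has non-negative coefficients with sum $1$, and
$$
Pa+2a=3(a-f)-sa+3M^kf .
$$
Both this vector and $a-f$ tend to $0$ with $\varepsilon$. Let $K(a)$ denote the closed convex hull of the orbit of $a$. We have shown that each open set $\{a:\dist(-2a,K(a))<1/i\}$ is dense. Hence $R_2=\{a:-2a\in K(a)\}$ is residual.

Let $a\in R_1\cap R_2$. The set $K(a)$ is closed, convex and invariant under $S$, so $-2K(a)=K(-2a)\subset K(a)$. Therefore $0\in K(a)$ and $4K(a)\subset K(a)$, and $K(a)$ is a cone. It contains the dense set $\{tz^na:t>0,\ n\ge0\}$, so $a$ is convex-cyclic.
\end{proof}

This gives a convex version of Theorem \ref{T:Herrero}. It may be compared with the results on adjoint multiplication operators in \cite[Section 6]{BBF}.

\begin{corollary}
If a bilateral weighted shift $T$ on $\ell^p(\ZZ)$, $1<p<\infty$, is not cyclic, then $cT^*$ is convex-cyclic for all large $c>0$.
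\end{corollary}

\begin{proof}
The operator $cT^*$ is similar to the shift with weight $c^n/\omega_{-n}$, and it is supercyclic by Theorem \ref{T:Herrero}. By \cite[Corollary 1.4]{Shkarin}, a shift with $\liminf_{n\to+\infty}\omega_n^{1/n}=0$ is cyclic. So $c^{-n}/\omega_n\to0$ as $n\to+\infty$ when $c$ is large. Now apply Theorems \ref{T:Salas} and \ref{T:convex}.
\end{proof}

\section{Non-cyclic shifts whose adjoints have no eigenvalues}

For regular weights with $\omega_n=1$ for $n\ge0$, it is noted in \cite{AAG} that $S$ is not cyclic on $\ell^2(\omega)$ if $\sum n^{-2}\log\omega_{-n}=\infty$. We show that non-cyclicity begins much earlier, at the threshold that appears in \eqref{eq:AAG}.

\begin{theorem}\label{T:sharp}
Let $1\le p\le2$. If $\inf_n\omega_n>0$ and $\liminf_{n\to+\infty}n^{-1/2}\log\omega_{-n}>0$, then $S$ is not cyclic on $\ell^p(\omega)$.
\end{theorem}

\begin{proof}
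A cyclic vector remains cyclic under a continuous inclusion of one of our spaces in another. So we may assume that $p=2$ and that, for some $c>0$,
\begin{equation}\label{eq:sqrt}
\omega_n=1,\qquad\omega_{-n}=e^{c\sqrt n}\qquad(n\ge0).
\end{equation}
For this weight $\sigma_p(S^*)=\emptyset$. Hence, if $a$ is cyclic, so is $Pa$ for every non-zero polynomial $P$, and the cyclic vectors are dense. It is therefore enough to show that no vector close to $1$ is cyclic.

Let $a$ be cyclic. Then $a$ is also cyclic for multiplication by $z$ on $L^2(\TT)$, so $\int_\TT\log^+(1/|a|)=\infty$ by Szeg\H{o}'s theorem. Integrals are taken with respect to normalized Lebesgue measure. Put $\eta=c^2/32$, and choose a bounded measurable function $h$ with
$$
0\le h\le\log^+(1/|a|),\qquad\int_\TT h=\eta .
$$
Let $g=\sum_{n\ge0}g_nz^n\in H^\infty$ be the outer function with $|g|=e^h$ on $\TT$ and $g(0)=e^\eta$. For $|z|=e^{-s}$ the Poisson formula gives
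$$
\log|g(z)|\le\frac{2\eta}{1-e^{-s}}\le2\eta+\frac{2\eta}{s}.
$$
Cauchy's estimate with $s=\sqrt{2\eta/n}$ then gives $|g_n|\le e^{2\eta}e^{c\sqrt n/2}$. Since $\int_\TT ag=\sum_{n\ge0}a_{-n}g_n$, we obtain
$$
\Bigl|\int_\TT ag-e^\eta\Bigr|\le C\|a-1\|,
$$
where $C$ depends only on $c$. On the other hand, $|ag|\le\max(1,|a|)\le1+|a-1|$ on $\TT$. Therefore $e^\eta\le1+(C+1)\|a-1\|$, and $a$ stays at a fixed positive distance from $1$.
\end{proof}

The weight in Question \ref{Q4} satisfies $\log\omega_{-n}\ge\sum_{k=2}^nk^{-1/2}$, so that shift is not cyclic for $p\le2$.

\begin{example}
The weight \eqref{eq:sqrt} satisfies \eqref{eq:growth} with $\beta=1/2$. The shift on $\ell^2(\omega)$ is not cyclic and its adjoint has no eigenvalues. So non-constant functions $G$ are really needed in Theorem \ref{T:criterion}. Here one can take $\rho=1$ and $G(t)=(1-\cos(c\sqrt t))/t$.
\end{example}

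\section{Open Questions}

\setcounter{question}{0}

In the proof of Theorem \ref{T:criterion}, the assumption \eqref{eq:growth} is used only to obtain Proposition \ref{P:regular}.

\begin{question}
Does Theorem \ref{T:criterion} hold for every weight?
\end{question}

Theorem \ref{T:polynomial} and the last example give cases in which the existence of $G$ goes together with non-cyclicity.

\begin{question}
Does the converse of Theorem \ref{T:criterion} hold when $\omega_{n+1}/\omega_n$ is monotone on each half-line?
\end{question}

The proofs of Theorems \ref{T:convex} and \ref{T:sharp} both use the inclusion $\ell^p\subset\ell^2$.

\begin{question}
Let $p>2$. Which bilateral weighted shifts on $\ell^p(\ZZ)$ are convex-cyclic? Does Theorem \ref{T:sharp} remain true?
\end{question}

\begin{thebibliography}{99}

\bibitem{AAG} E. Abakumov, A. Atzmon and S. Grivaux, \emph{Cyclicity of bicyclic operators and completeness of translates}, Math. Ann. 341 (2008), 293--322.

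\bibitem{Atzmon} A. Atzmon, \emph{Entire functions, invariant subspaces and Fourier transforms}, Israel Math. Conf. Proc. 11 (1997), 37--52.

\bibitem{Beauzamy} B. Beauzamy, \emph{A weighted bilateral shift with no cyclic vector}, J. Operator Theory 4 (1980), 287--288.

\bibitem{BBF} T. Berm\'udez, A. Bonilla and N. S. Feldman, \emph{On convex-cyclic operators}, arXiv:1410.4664.

\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{Domar} Y. Domar, \emph{Entire functions of order $\le1$, with bounds on both axes}, Ann. Acad. Sci. Fenn. Math. 22 (1997), 339--348.

\bibitem{Hayman} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, Oxford, 1964.

\bibitem{Herrero} D. A. Herrero, \emph{Eigenvectors and cyclic vectors for bilateral weighted shifts}, Rev. Un. Mat. Argentina 26 (1972), 24--41.

\bibitem{Rezaei} H. Rezaei, \emph{On the convex hull generated by orbit of operators}, Linear Algebra Appl. 438 (2013), 4190--4203.

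\bibitem{Salas} H. N. Salas, \emph{Supercyclicity and weighted shifts}, Studia Math. 135 (1999), 55--74.

\bibitem{Shields} A. L. Shields, \emph{Weighted shift operators and analytic function theory}, in: Topics in Operator Theory, Math. Surveys 13, Amer. Math. Soc., Providence, 1974, 49--128.

\bibitem{Shkarin} S. Shkarin, \emph{A weighted bilateral shift with cyclic square is supercyclic}, Bull. London Math. Soc. 39 (2007), 1029--1038; numbering as in arXiv:1209.1458.

\bibitem{WZ} C. Wang and Z.-H. Zhou, \emph{Convex-cyclic and super convex-cyclic weighted shifts}, arXiv:2610.26978.

\end{thebibliography}

\end{document}
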